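# Statman's Hierarchy over Several Base Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statman's Hierarchy Theorem says that the simple types over one base type, ordered by λ-definable injections between their closed terms, form a well-ordering of type $\omega+4$. Westerbaan et al. showed that injective Böhm transformations give order type $\omega+5$, and that jointly injective finite families of them give eight classes. They left the case of several base types open.

We prove that over any finite number $n$ of base types all three relations are well-quasi-orders. Their maximal order types lie below $\varepsilon_0$, and their supremum over $n$ is exactly $\varepsilon_0$. The main step is that every type is equivalent, by Böhm transformations, to a type whose rank is bounded in terms of $n$ alone. It follows that each equivalence class has a finite syntactic description and is recognisable in polynomial time. The hierarchy is linear only for $n=1$, and the relation given by finite families has finitely many classes if and only if $n\le2$.

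## 1. Hierarchy of types

We consider the simply typed lambda calculus with base types, or *atoms*, $p,q,\dots$. Let $\mathbb T_n$ be the set of types built from the first $n$ atoms. Each type has a unique expression
$$[A_1,\dots,A_k]p\;\triangleq\;A_1\to\dots\to A_k\to p .$$
Inside the brackets, $A^k$ stands for $k$ copies of $A$. One writes $A\le_{\beta\eta}B$ if some closed term of type $A\to B$ is injective on closed terms modulo $\beta\eta$.

A few examples show the effect of a second atom:
$$\begin{aligned}
[p,p]p&\le_{\beta\eta}[p\to q,p,p]q&&\text{via }\lambda mfxy.\,f(mxy);\\
[p,p]p&\not\le_{\beta\eta}[q,q]q&&\text{as every definable map is constant.}
\end{aligned}$$
With a third atom, ternary trees can no longer always be coded by binary trees. For $H=[q\to p,p]q$ we have
$$[\,[p^3]q,\,H\to g\,]g\;\not\le_{\beta\eta}\;[\,[p^2]q,\,H\to g\,]g\qquad\text{(Proposition 3.3).}$$

Over one atom, $\le_{\beta\eta}$ is described by the Hierarchy Theorem of Statman [St]; see also [BDS, §3.4]. Westerbaan, Westerbaan, Kuyper, Tankink, Viehoff and Barendregt [W+] gave a syntactic proof and strengthened the statement. The relations $\le_h$, $\le_{\beta\eta}$ and $\le_{h^+}$ recalled below have order types $\omega+5$, $\omega+4$ and $8$ on $\mathbb T_1$. Each class has a syntactic description and a representative of rank at most $4$. In their Outlook they raise the problem of several base types. We determine which of these order-theoretic and syntactic features persist.

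### 1.1. The Hierarchy Theorem for $n$ atoms

Terms are taken modulo $\beta\eta$ and are represented by their long normal forms (lnf). A variable *occurs* in a term if it is free in its lnf. The type $[A_1,\dots,A_k]p$ has *components* $A_i$ and *target* $p$. Its *rank* is $0$ if $k=0$, and $1+\max_i\operatorname{rk}A_i$ otherwise.

**Definition 1.1.** A *Böhm term* from $[A_1,\dots,A_k]p$ to $[B_1,\dots,B_l]p$ is a closed term $\lambda m\,b_1\dots b_l.\,m\,\varrho_1\dots\varrho_k$ in which $m$ does not occur in the $\varrho_i$. A set of closed terms of type $A\to B$ is *jointly injective* if any two distinct closed terms of type $A$ have distinct images under one of its members. We write

1. $A\le_hB$ if a single Böhm term is injective on closed terms;
2. $A\le_{h^+}B$ if a nonempty finite set of Böhm terms is jointly injective;
3. $A\le_*B$ if some nonempty set of closed terms is jointly injective.

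A *reducibility* is a preorder on types that contains $\le_h$ and is contained in $\le_*$. The associated equivalences are written $\sim$, $\sim_h$, and so on.

The relations $\le_h$, $\le_{\beta\eta}$, $\le_{h^+}$ and $\le_*$ are all reducibilities.

Types $A,B$ are *logically equivalent* if there are closed terms of types $A\to B$ and $B\to A$. By Diego's theorem [Di] (see also [Ur]), $\mathbb T_n$ has only finitely many classes under logical equivalence. Let $\delta_n$ be their number, and put
$$\mu_n\triangleq(n^2+\delta_n+1)(2n^2+1),\qquad r_n\triangleq2\mu_n+1 .$$

**Definition 1.2.** The *pattern order* $\sqsubseteq$ is defined by recursion. We have $[A_1,\dots,A_k]p\sqsubseteq[B_1,\dots,B_l]q$ if

- $p=q$;
- there is an injection $\varphi$ with $A_i\sqsubseteq B_{\varphi(i)}$ for all $i$;
- every $B_j$ is logically equivalent to some $A_i$.

By induction, $A\sqsubseteq B$ implies that $A$ and $B$ are logically equivalent, and $\sqsubseteq$ is a preorder.

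A preorder $X$ is a *well-quasi-order* (wqo) if every infinite sequence in $X$ has entries $x_i\le x_j$ with $i<j$. Its *maximal order type* $o(X)$ is the supremum of the order types of the linear extensions of $X/{\sim}$. For a linear wqo this is the usual order type. Put $\omega_0=1$ and $\omega_{d+1}=\omega^{\omega_d}$, so that $\varepsilon_0=\sup_d\omega_d$.

**Theorem 1.3 (Hierarchy over $n$ atoms).** *Let $\le$ be any reducibility and let $n\ge1$.*

1. *For every $A\in\mathbb T_n$ there is an $A^\flat\in\mathbb T_n$ with $A\sim_hA^\flat$ and $\operatorname{rk}A^\flat\le r_n$. For fixed $n$ it can be computed in polynomial time. No bound independent of $n$ is possible, even with $\sim_*$ in place of $\sim_h$.*
2. *$(\mathbb T_n,\le)$ is a wqo. Its maximal order type $o_n$ satisfies $o_n<\omega_{2r_n+1}$, while $o_{3\ell+2}\ge\omega_\ell$ for all $\ell\ge1$. Hence*
$$o_n<\varepsilon_0\qquad\text{and}\qquad\sup_n o_n=\varepsilon_0 .$$
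3. *For each $B\in\mathbb T_n$, the subsets $\{A:B\le A\}$, $\{A:A\le B\}$ and $\{A:A\sim B\}$ of $\mathbb T_n$ are defined by finite Boolean combinations of conditions $C\sqsubseteq A^\flat$. Each is decidable in polynomial time.*
4. *The relation $\le_{h^+}$ has finitely many classes on $\mathbb T_n$ if and only if $n\le2$. In that case it is decidable in polynomial time. The same holds for $\le_*$.*
5. *For $n\ge2$ the preorder $\le$ is not linear. Every finite partial order embeds in $(\mathbb T_2,\le_h)$ and in $(\mathbb T_2,\le_{\beta\eta})$.*

### 1.2. Syntactic structure and inhabitants

We view a type as a tree. The children of a node are its components, and the root has depth $0$. The rank is then the greatest depth of a node.

An lnf of type $[A_1,\dots,A_k]p$ has the form $\lambda x_1\dots x_k.\,y\,M_1\dots M_l$, where the *head* $y$ has a type $[B_1,\dots,B_l]p$ and $M_i:B_i$. So the target of a term restricts its possible heads. This restriction is vacuous over one atom, and it accounts for all the new difficulties.

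Permuting the children of a node gives an isomorphic type, and the isomorphisms are Böhm terms. We may therefore reorder components when convenient.

### 1.3. Structure of the proof

Call a map $f$ between preorders *reflecting* if $f(x)\le f(y)$ implies $x\le y$. We use the following results of Higman [Hi], de Jongh and Parikh [JP], and Schmidt [Sc]. They are collected in [RMW, §2].

- **(W1)** If $f\colon X\to Y$ is reflecting and $Y$ is a wqo, then $X$ is a wqo and $o(X)\le o(Y)$.
- **(W2)** A finite disjoint sum of wqos is a wqo. Its maximal order type is the natural sum of those of the summands.
- **(W3)** If $X$ is a wqo, so is the set $X^*$ of finite sequences under subsequence embedding, and $o(X^*)\le\omega^{\omega^{o(X)+1}}$.

Let $\mathbb T_n^r$ be the set of types in $\mathbb T_n$ of rank at most $r$. The later sections establish the following facts.

- **(a)** The types $A^\flat$ exist and are computable in polynomial time (Theorem 5.1).
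- **(b)** $A\sqsubseteq B$ implies $A\le_hB$ (Lemma 5.2).
- **(c)** $(\mathbb T_n^r,\sqsubseteq)$ is a wqo of maximal order type less than $\omega_{2r+1}$ (Lemma 5.3).
- **(d)** There is a reflecting map $\omega_\ell\to(\mathbb T_{3\ell+2},\le_*)$ (Proposition 3.6).
- **(e)** $\le_*$ has infinitely many classes on $\mathbb T_3$ (Proposition 3.3).
- **(f)** $\le_{h^+}$ has finitely many classes on $\mathbb T_2$ (Theorem 6.3).

*Proof of Theorem 1.3.* Part 5 is Proposition 3.1.

*Parts 1 and 2.* By (a) and (b), the map $A\mapsto A^\flat$ from $(\mathbb T_n,\le)$ to $(\mathbb T_n^{r_n},\sqsubseteq)$ is reflecting. So (c) and (W1) give the wqo property and the upper bound. The map in (d) is also reflecting for $\le$, which gives the lower bound.

Suppose that one rank bound $r$ worked for all $n$, up to $\sim_*$. The same argument would give $o(\mathbb T_n,\le_*)<\omega_{2r+1}$ for all $n$, contradicting (d).

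*Part 3.* Let $U\subseteq\mathbb T_n$ be upward closed for $\le$. By (c) there are $C_1,\dots,C_s\in U\cap\mathbb T_n^{r_n}$ such that each member of $U\cap\mathbb T_n^{r_n}$ lies $\sqsubseteq$-above one of them. By (a) and (b),
$$A\in U\iff A^\flat\in U\iff C_i\sqsubseteq A^\flat\ \text{ for some }i .$$
Apply this to $\{A:B\le A\}$ and to $\{A:A\not\le B\}$.

For fixed $n$, the logical equivalence classes of all nodes of a type can be computed from a finite table for $\to$. For fixed $C$, one can then test $C\sqsubseteq A^\flat$ by trying the polynomially many maps from the nodes of $C$ to those of $A^\flat$.

*Part 4.* The number of classes is settled by (e) and (f). When there are finitely many classes, we find the classes of two given types by part 3 and compare them in a finite table. ∎

## 2. Substitutions and contexts

A *context* $\Gamma$ is a finite list of distinct typed variables. Following [W+], we write $\lambda\Gamma.M$ for abstraction over this list, $M\Gamma$ for application to it, and $[\Gamma]p$ for the corresponding type. The set $\Lambda^\Gamma(A)$ consists of the terms of type $A$ with free variables in $\Gamma$.

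A *substitution* $\varrho$ on $\Gamma$ assigns to each $a\in\Gamma$ a term $\varrho_a$ of the same type. It is a substitution *from $\Gamma$ to $\Delta$* if these terms have their free variables in $\Delta$. The result of applying it to $M$ is $M[\varrho]$. In an expression $a\vec M$, the list $\vec M$ is always long enough to give a term of base type. Bound variables are chosen fresh unless stated otherwise.

**Lemma 2.1.** *Let $\mathbb B$ be a set of atoms, and let the type of $M$ be built from $\mathbb B$. Suppose that each free variable of $M$ either has a type built from $\mathbb B$ or has its target outside $\mathbb B$. Then no variable of the second kind occurs in $M$.*

*Proof.* Write $M=\lambda\vec x.\,y\vec M$. The types of the $x_i$ are built from $\mathbb B$. The target of $y$ is in $\mathbb B$, so the type of $y$ is built from $\mathbb B$. Hence so are the types of the $M_i$, and induction applies. ∎

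The next lemma is a version, for two substitutions, of the criterion for atomic reductions in [W+, §4.1].

**Lemma 2.2.** *Let $\Gamma,\Delta$ be disjoint contexts and let $\varrho,\sigma$ be substitutions on $\Gamma$. Suppose that for all $a,b\in\Gamma$ and all lists $\vec M,\vec N$ of open terms:*

1. *the heads of $\varrho_a\vec M$ and $\sigma_b\vec N$ lie in $\Delta$;*
2. *$\varrho_a\vec M=\sigma_b\vec N$ implies $a=b$ and $\vec M=\vec N$.*

*Then $M[\varrho]=N[\sigma]$ implies $M=N$, for all terms $M,N$ in which no variable of $\Delta$ occurs.*

*Proof.* Use induction on $M$. After removing abstractions we have $M=a\vec M$ and $N=b\vec N$. By 1, the head of $M[\varrho]$ lies in $\Delta$ exactly when $a\in\Gamma$, and likewise for $N$. So either both of $a,b$ lie in $\Gamma$ or neither does. We obtain $a=b$ and $M_i[\varrho]=N_i[\sigma]$ for all $i$: by 2 in the first case, and by uniqueness of lnfs in the second. Induction gives $M_i=N_i$. ∎

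An *outermost $v$-subterm* of $M$ is a subterm $v\vec M$ that does not lie in an argument of another occurrence of $v$.

**Observation 2.3.** Replacing a subterm of base type by an lnf creates no redex. Hence the lnf of $M[v:=K]$ arises from that of $M$ by replacing each outermost $v$-subterm $v\vec M$ by the lnf of $K(\vec M[v:=K])$. The rest of $M$ is unchanged.

**Definition 2.4.** Let $p,q$ be atoms. A term $T:p\to q$ is a *bridge* if $z$ occurs in $Tz$, for fresh $z$.

**Lemma 2.5.** *Let $T,T'$ be bridges in which $v$ does not occur. Then $T(v\vec M)$ has an outermost $v$-subterm, and each such subterm equals $v\vec M$. Consequently $T(v\vec M)=T'(v\vec N)$ implies $\vec M=\vec N$.*

*Proof.* The lnf of $T(v\vec M)$ is that of $Tz$ with each $z$ replaced by $v\vec M$. ∎

Note that $v$ may occur in $\vec M$ and $\vec N$ here.

## 3. Inequalities between types

### 3.1. Two atoms

**Proposition 3.1.** *The types $[p,p]p$ and $[q,q]q$ are incomparable for $\le_*$. Every finite partial order embeds in $(\mathbb T_2,\le_h)$ and in $(\mathbb T_2,\le_{\beta\eta})$.*

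*Proof.* The only closed terms of type $[p,p]p\to[q,q]q$ are $\lambda mxy.x$ and $\lambda mxy.y$. By symmetry, the first claim follows.

For the second claim it suffices to embed the subsets of $\{1,\dots,N\}$, ordered by inclusion. Call a variable of type $[p^k]q$ *$k$-ary*. For a subset $S$, let $\Gamma_S$ consist of two variables $x,y:p$, one $2i$-ary variable for each $i\in S$, and two $(2i-1)$-ary variables for each $i\in\{1,\dots,N\}\setminus S$. Put $B_S=[\Gamma_S]q$.

Suppose $S\subseteq S'$. For $i\in S'\setminus S$, send the two $(2i-1)$-ary variables to $fx$ and $fy$, where $f\in\Gamma_{S'}$ is $2i$-ary. Keep the other variables. This shows $B_S\le_hB_{S'}$.

Conversely, divide the closed inhabitants of these types into *blocks* according to their heads. A $k$-ary head gives a block of size $2^k$. Consider the full set-theoretic model in which $p$ is a singleton and $q$ is infinite. Two inhabitants have the same value there exactly when they lie in the same block. So every closed term of type $B_S\to B_{S'}$ maps each block into a block.

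If the term is injective, it maps blocks of size at least $4^i$ into blocks of size at least $4^i$. In $B_S$ these blocks together have $\sum_{j=i+1}^N4^j$ elements if $i\notin S$, and $4^i$ more if $i\in S$. Hence $B_S\le_{\beta\eta}B_{S'}$ implies $S\subseteq S'$. ∎

The first claim also shows that the wqo property fails over infinitely many atoms.

### 3.2. Indiscernibility

The following lemma adapts the method of Dekkers [De], in the form given in [W+, §3.3].

**Lemma 3.2.** *Let $g$ be an atom that does not appear in $\Gamma$, $\Delta$ or the type $H$. Let $N,N'\in\Lambda^\Gamma(H)$ be distinct. Suppose that $N[\varrho]=N'[\varrho]$ for every $j\ge0$ and every substitution $\varrho$ from $\Gamma$ to $\Delta,h_1^H,\dots,h_j^H$. Then*
$$[\Gamma,H\to g]g\;\not\le_*\;[\Delta,H\to g]g .$$

*Proof.* The closed terms $M=\lambda\Gamma G.\,GN$ and $M'=\lambda\Gamma G.\,GN'$ are distinct. A closed term from the first type to the second has the form $\lambda m\Delta G'.\,U$. So it suffices to prove
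$$U[m:=M]=U[m:=M']\qquad\text{for all }j\text{ and all }U\in\Lambda^{m,\Delta,G',h_1,\dots,h_j}(g).$$
We use induction on $U$, whose head is $G'$ or $m$.

If $U=G'K$, then $m$ does not occur in $K$, by Lemma 2.1.

If $U=m\,\vec\varrho\,(\lambda h_{j+1}.U')$, then neither $m$ nor $G'$ occurs in $\vec\varrho$, by the same lemma. Thus
$$U[m:=M]=U'[m:=M]\,[h_{j+1}:=N[\varrho]],$$
and similarly for $M'$ and $N'$. The two results agree by induction and the hypothesis on $N,N'$. ∎

### 3.3. Three atoms

**Proposition 3.3.** *Let $H=[q\to p,p]q$ and $A_k=[\,[p^k]q,\,H\to g\,]g$. Then $A_k\not\le_*A_l$ whenever $k>l\ge2$.*

*Proof.* We apply Lemma 3.2 with $\Gamma=(f:[p^k]q)$ and $\Delta=(f':[p^l]q)$. Take variables $r:q\to p$ and $c:p$. Put $K_i=\lambda z.\,fc\dots czc\dots c$, with $z$ in position $i$. Let $N$ and $N'$ be the terms
$$\lambda rc.\;K_1(r(K_2(\cdots r(K_kZ)\cdots)))$$
for $Z=c$ and $Z=r(fc\dots c)$ respectively. They are distinct.

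Let $\varrho_f=\lambda x_1\dots x_k.W$ have its free variables among $f',h_1,\dots,h_j$. The only available heads with target $p$ are the $x_i$. So $W$ has the form $f'x_{i_1}\dots x_{i_l}$ or $h_s(\lambda w.x_{i_1})x_{i_2}$. In either case some $x_i$ is missing. Then $K_i[\varrho]$ is a constant function, and $N[\varrho]=N'[\varrho]$. ∎

### 3.4. Ordinals below $\varepsilon_0$

Fix $\ell\ge1$. We use the $3\ell+2$ atoms $g$, $a_0$ and $a_d,b_d,e_d$ for $1\le d\le\ell$.

For $d\le\ell$ and $\alpha<\omega_d$ we define a context $\Gamma_d(\alpha)$. Let $\Gamma_0(0)$ be empty. For $d\ge1$, write $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ with $\omega_{d-1}>\alpha_1\ge\dots\ge\alpha_k$ and $k\ge0$. Then $\Gamma_d(\alpha)=v_1,\dots,v_k$, where
$$v_i\;:\;\bigl[\;[\Gamma_{d-1}(\alpha_i)]a_{d-1},\ e_d^{\,i}\;\bigr]b_d .$$
Thus $v_i$ records the exponent $\alpha_i$ in its first argument, and the position $i$ in the number of its other arguments. For a second ordinal $\beta=\omega^{\beta_1}+\dots+\omega^{\beta_l}$, we call the variables $v'_j$.

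**Lemma 3.4.** *Let $\varrho$ be a substitution from $\Gamma_d(\alpha)$ to $\Gamma_d(\beta)$. Each $\varrho_{v_i}$ has the form*
$$\lambda x\,u_1\dots u_i.\;v'_j\,\bigl(\lambda\Gamma_{d-1}(\beta_j).\,x\,\vec\sigma\bigr)\,u_{s_1}\dots u_{s_j},\tag{1}$$
*where $\sigma$ is a substitution from $\Gamma_{d-1}(\alpha_i)$ to $\Gamma_{d-1}(\beta_j)$. In particular, there are only finitely many such $\varrho$.*

*Proof.* The available heads with targets $b_d$, $e_d$ and $a_{d-1}$ are, respectively, the $v'_j$, the $u_s$, and $x$. This gives the shape (1). None of these three atoms appears in a context $\Gamma_{d-1}(\cdot)$. By Lemma 2.1, none of these variables occurs in $\vec\sigma$. Finiteness follows by induction on $d$. ∎

Let $\Xi$ consist of variables $c,c':a_0$ and $c_{pq}:p\to q$, for all our atoms $p,q$ other than $g$. For $Z:p$, write $\lceil Z\rceil$ for the term $\lambda\Delta.\,c_{pq}Z$ of whichever type $[\Delta]q$ is required.

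**Lemma 3.5.** *Let $\beta<\alpha<\omega_d$, and let $\varrho$ be a substitution from $\Gamma_d(\alpha)$ to $\Gamma_d(\beta)$. Then $d\ge1$, and there is a bridge $K\in\Lambda^{\Gamma_d(\alpha),\Xi}(a_0\to b_d)$ such that $K[\varrho]$ is a constant function.*

*Proof.* We have $d\ge1$ because $\alpha>0$. Use induction on $d$. Since $\alpha>\beta$, there is an $i\le k$ such that $i>l$ or $\alpha_i>\beta_i$. Write $\varrho_{v_i}$ as in (1).

If $j<i$, some $u_s$ is absent from the body of (1). Take
$$K=\lambda z.\;v_i\lceil c\rceil\dots\lceil z\rceil\dots\lceil c\rceil,$$
with $\lceil z\rceil$ in the position of $u_s$.

If $j\ge i$, then $i\le l$, so $\alpha_i>\beta_i\ge\beta_j$. Induction gives a bridge $K'$ for $\sigma$. Take
$$K=\lambda z.\;v_i\,\bigl(\lambda\Gamma_{d-1}(\alpha_i).\lceil K'z\rceil\bigr)\,\lceil c\rceil\dots\lceil c\rceil ,$$
where the inner abstraction binds the variables of $\Gamma_{d-1}(\alpha_i)$ in $K'$. Then
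$$K[\varrho]z=v'_j\bigl(\lambda\Gamma_{d-1}(\beta_j).\lceil K'[\sigma]z\rceil\bigr)\lceil c\rceil\dots\lceil c\rceil,$$
and $z$ does not occur in this term. ∎

**Proposition 3.6.** *Put $H=[a_\ell,\Xi]b_\ell$ and $A(\alpha)=[\Gamma_\ell(\alpha),H\to g]g$. For $\alpha,\beta<\omega_\ell$, if $A(\alpha)\le_*A(\beta)$ then $\alpha\le\beta$.*

*Proof.* Let $\beta<\alpha$. Choose bridges $K_1,\dots,K_s$ by Lemma 3.5, one for each substitution from $\Gamma_\ell(\alpha)$ to $\Gamma_\ell(\beta)$. Let $N$ and $N'$ be the terms
$$\lambda w^{a_\ell}\,\Xi.\;\bigl\lceil K_1\lceil K_2\cdots\lceil K_s\lceil Z\rceil\rceil\cdots\rceil\bigr\rceil$$
for $Z=c$ and $Z=c'$. If $s=0$, the body is $\lceil Z\rceil$. These terms are distinct, and every substitution from $\Gamma_\ell(\alpha)$ to $\Gamma_\ell(\beta)$ identifies them.

To apply Lemma 3.2, we check that a substitution from $\Gamma_\ell(\alpha)$ to $\Gamma_\ell(\beta),h_1^H,\dots,h_j^H$ cannot use the $h_i$. Otherwise consider an occurrence of some $h_i$ that is outermost among the occurrences of $h_1,\dots,h_j$. The atom $a_\ell$ appears in neither $\Gamma_\ell(\alpha)$ nor $\Gamma_\ell(\beta)$. So it does not appear in the type of any variable bound above this occurrence. The variables $h_1,\dots,h_j$ have target $b_\ell$. Hence the first argument of $h_i$, which has type $a_\ell$, has no possible head. ∎

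## 4. Calculus of reductions

The reductions of [W+] freely place one term of base type where another was expected. With several atoms this requires a bridge, and usually no suitable variable is in scope.

We obtain bridges from the term being reduced. Suppose a subterm $\lambda v\Gamma.M_0$, with $M_0:q$, uses a variable $v$ with target $t$. Calling this subterm again, with a constant function in place of $v$, yields a bridge $t\to q$. If the subterm does not use $v$, then there are no arguments of $v$ to translate, and no bridge is needed.

Such a bridge depends on the input. The output must therefore be decodable without knowing which bridge was used.

### 4.1. Readable reductions

**Definition 4.1.**

1. A set $\mathcal R$ of open terms of type $P\to Q$ is *readable* if $RM=R'N$ implies $M=N$, for all $R,R'\in\mathcal R$ and all open $M,N$. We use the same word for terms with several inputs.
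2. A *supply* $\Theta$ is a context in which some variables of types $p\to q$, with $p,q$ atoms, are marked. An *instance* of $\Theta$ is a substitution on $\Theta$ that assigns bridges to the marked variables. Its terms may have arbitrary free variables.
3. We write $P\preceq_\Theta Q$ if there is an $R\in\Lambda^\Theta(P\to Q)$ such that $\{R[\theta]:\theta\text{ an instance of }\Theta\}$ is readable.
4. $\Theta$ *covers* $\Theta'$ if each marked type of $\Theta'$ is a marked type of $\Theta$, and each unmarked type of $\Theta'$ is logically equivalent to an unmarked type of $\Theta$.

Covering is transitive. If $\Theta$ covers $\Theta'$, then $P\preceq_{\Theta'}Q$ implies $P\preceq_\Theta Q$. Indeed, there is a substitution from $\Theta'$ to $\Theta$ sending marked variables to marked variables. Following it by an instance of $\Theta$ gives an instance of $\Theta'$.

### 4.2. Frames

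**Definition 4.2.** A *frame* is a type with a hole of the form
$$F=(\square\to D)\to C,\qquad\text{where }C=[\Gamma]q,\quad D=[\vec E]t .$$
Its *colour* is $(q,t)$. Its supply $\Theta_F$ consists of unmarked variables $\vec e:\vec E$ and a marked variable $\tau:t\to q$. For $R:P\to Q$ define
$$\begin{aligned}
F(R)&\triangleq\lambda x\,v'.\;x(\lambda a.\,v'(Ra))&&:\ F[P]\to F[Q],\\
{\downarrow_F}&\triangleq\lambda a\,v\,\Gamma.\;\tau(v\,a\,\vec e)&&:\ P\to F[P].
\end{aligned}$$

For a possibly empty sequence $\mathbf F=F_1\dots F_k$, the type $\mathbf F[P]$ and the term $\mathbf F(R)$ are obtained by nesting, with $F_1$ outermost. The term $\downarrow_{\mathbf F}:P\to\mathbf F[P]$ is the corresponding composite, and $\Theta_{\mathbf F}$ is the disjoint union of the supplies $\Theta_{F_i}$. We abbreviate ${\downarrow_{\mathbf F}}[\theta]$ to $\downarrow^\theta_{\mathbf F}$.

**Lemma 4.3.** *Let $\theta$ range over the instances of $\Theta_{\mathbf F}$.*

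1. *If $\mathcal R$ is readable, so is $\{\mathbf F(R):R\in\mathcal R\}$.*
2. *The terms $\downarrow^\theta_{\mathbf F}$ form a readable set. Each variable that occurs in $K$ also occurs in $\downarrow^\theta_{\mathbf F}K$.*
3. *If $\downarrow^\theta_{\mathbf F}K=\mathbf F(R)M$, then $K=RM'$ for some open term $M'$.*

*Proof.* By induction it suffices to treat one frame. Write $T=\theta_\tau$ and $M=\lambda v\Gamma.M_0$. With $v,v',\Gamma$ fresh,
$$F(R)M=\lambda v'\Gamma.\;M_0[v:=\lambda a.v'(Ra)],\qquad{\downarrow^\theta_F}K=\lambda v'\Gamma.\;T(v'K\,\vec e[\theta]).$$
Part 1 follows from Lemma 2.2, and part 2 from Lemma 2.5.

For part 3, note that $v'$ occurs in the second body. Hence $v$ occurs in $M_0$. By Observation 2.3, the first body has an outermost $v'$-subterm whose first argument has the form $RM'$. By Lemma 2.5 that argument is $K$. ∎

The next lemma says that a frame provides its own supply.

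**Lemma 4.4.** *If $P\preceq_{\Theta,\Theta_F}Q$, then $F[P]\preceq_\Theta F[Q]$.*

*Proof.* Let $R$ witness the hypothesis. Define
$$L\triangleq\lambda x\,v'\,\Gamma.\;x\,\Bigl(\lambda a\,\vec e.\;v'\,\bigl(R[\tau:=\lambda z.\,x(\lambda a'\vec e\,'.z)\Gamma]\;a\bigr)\,\vec e\Bigr)\,\Gamma .$$
Here $\lambda\vec e$ binds the variables $\vec e$ of $R$, so $L\in\Lambda^\Theta(F[P]\to F[Q])$.

Let $\theta$ be an instance of $\Theta$, and let $M=\lambda v\Gamma.M_0$. Put
$$T_M=\lambda z.\,M_0[v:=\lambda a'\vec e\,'.z].$$
Then $L[\theta]M=\lambda v'\Gamma.\,M_0[v:=\varrho_v]$, where
$$\varrho_v\,K\,\vec U=v'\,\bigl(R[\theta,\ \vec e:=\vec U,\ \tau:=T_M]\,K\bigr)\,\vec U .\tag{2}$$
By Observation 2.3, $v'$ occurs in $M_0[v:=\varrho_v]$ exactly when $v$ occurs in $M_0$. In that case $T_M$ is a bridge, again by Observation 2.3.

Now suppose $L[\theta]M=L[\theta']N$, with $N=\lambda v\Gamma.N_0$. Then $v$ occurs in both of $M_0,N_0$ or in neither. If it occurs in neither, the equation says $M_0=N_0$.

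If it occurs in both, define $\sigma_v$ as in (2) from $\theta'$ and $T_N$. Suppose $\varrho_vK\vec U=\sigma_vK'\vec U'$. Then $\vec U=\vec U'$. The substitutions applied to $R$ on the two sides are instances of $\Theta,\Theta_F$, so readability gives $K=K'$. Lemma 2.2 yields $M_0=N_0$. ∎

### 4.3. Hoisting

We now move a deep component $Y$ towards the root, leaving a component $q\to t$ in its place.

**Proposition 4.5.** *Let $F=(\square\to D)\to C$ and $F'=(\square\to D')\to C'$ be frames of the same colour $(q,t)$. Let $\mathbf G,\mathbf H$ be sequences of frames, and let $S$ be a type with target $q$. Put*
$$\begin{gathered}
Y=\mathbf H[S]\to D',\qquad Q=Y\to C',\qquad Q^\circ=(q\to t)\to C',\\
P=F\mathbf G[Q]=F\mathbf GF'\mathbf H[S],\qquad P^\circ=Y\to F\mathbf G[Q^\circ].
\end{gathered}$$
*Then $P\preceq_\Theta P^\circ$ and $P^\circ\preceq_\Theta P$, where $\Theta=\Theta_{F\mathbf GF'\mathbf H}$.*

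*Proof.* Let $\vec e,\tau$ be the variables of $\Theta_F$, and let $\vec e\,'$ be the unmarked variables of $\Theta_{F'}$. Write $C'=[\Gamma']q$ and $S=[\Delta]q$. We use variables $y,y^\circ:Y$ and $u:q\to t$, and a list $\vec a$ of variables for the components of $Y$.

*From $P$ to $P^\circ$.* Define
$$R_0=\lambda x\,u.\;x\bigl(\lambda\vec a.\,u(\tau(y^\circ\vec a))\bigr):Q\to Q^\circ,\qquad R=\lambda x\,y^\circ.\;(F\mathbf G)(R_0)\,x ,$$
where $\lambda y^\circ$ binds the variable $y^\circ$ of $R_0$.

Suppose $R[\theta]M=R[\theta']N$, and choose $y^\circ$ fresh for $\theta,\theta',M,N$. For $T,T'\in\{\theta_\tau,\theta'_\tau\}$, Lemma 2.5 gives
$$u(T(y^\circ\vec M))=u(T'(y^\circ\vec N))\implies\vec M=\vec N$$
for all open $\vec M,\vec N$. So $\{R_0[\theta],R_0[\theta']\}$ is readable by Lemma 2.2. Lemma 4.3(1) now gives $M=N$.

*From $P^\circ$ to $P$.* Here $y$ has to simulate both $u$ and $y^\circ$. We use two nested calls of $y$ for $u$, and a single call for $y^\circ$. Define
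$$\begin{aligned}
w&=\lambda z.\;y\,\bigl({\downarrow_{\mathbf H}}(\lambda\Delta.z)\bigr)\,\vec e\,'&&:\ q\to t,\\
R_1&=\lambda x\,y.\;x\bigl(\lambda z.\,w(\tau(wz))\bigr)&&:\ Q^\circ\to Q,\\
R_2&=\lambda\vec a\,y\,\Gamma'.\;\tau(y\vec a),&&\text{so that }R_2\vec a:Q .
\end{aligned}$$
In $R_1$ the abstraction $\lambda y$ binds the variable $y$ of $w$.

*Claim 1. The terms $R_1[\theta]$ form a readable set, and so do the terms $R_2[\theta]$, with inputs $\vec a$.*

For $R_2$ this is Lemma 2.5. For $R_1$, take $y$ fresh for $\theta$ and $\theta'$. By Lemma 4.3(2), $w[\theta]Z=w[\theta']Z'$ implies $Z=Z'$. Suppose that
$$w[\theta]\bigl(\theta_\tau(w[\theta]Z)\bigr)=w[\theta']\bigl(\theta'_\tau(w[\theta']Z')\bigr).$$
We cancel the outer $w$, then the bridges by Lemma 2.5, and then the inner $w$. This gives $Z=Z'$. Both sides have head $y$, so Lemma 2.2 proves the claim.

*Claim 2. $R_2[\theta]\vec M\ne R_1[\theta']N$ for all $\theta,\theta',\vec M,N$.*

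Compare the bodies under $\lambda y\Gamma'$, with $y$ fresh. The left body is $\theta_\tau(y\vec M)$. In it $y$ occurs, but never inside an argument of another occurrence of $y$.

Write $N=\lambda u\Gamma'.N_0$. If $u$ does not occur in $N_0$, then $y$ does not occur in the right body. Otherwise, by Observation 2.3, the right body has a subterm $w[\theta'](\theta'_\tau(w[\theta']Z))$. Its head is $y$, and $y$ occurs in its first argument by Lemma 4.3(2). This proves the claim.

Finally, take variables $v^\circ:\mathbf G[Q^\circ]\to D$ and $v:\mathbf G[Q]\to D$, and put
$$\varrho_{y^\circ}=\lambda\vec a.\;v\,\bigl({\downarrow_{\mathbf G}}(R_2\vec a)\bigr)\,\vec e,\qquad\varrho_{v^\circ}=\lambda b.\;v\,\bigl(\mathbf G(R_1)\,b\bigr).$$
The first term has type $Y$ because $D$ and $D'$ both have target $t$. We show that $\lambda x\,v.\;x\,\varrho_{y^\circ}\varrho_{v^\circ}$ witnesses $P^\circ\preceq_\Theta P$.

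Apply Lemma 2.2 to the substitutions $\varrho[\theta]$ and $\varrho[\theta']$ on $y^\circ,v^\circ$. All their terms have head $v$. For equal variables, condition 2 follows from Claim 1 and Lemma 4.3(1),(2). For different variables, an equation would give, possibly after exchanging $\theta$ and $\theta'$,
$${\downarrow^\theta_{\mathbf G}}\bigl(R_2[\theta]\vec M\bigr)=\mathbf G(R_1[\theta'])N .$$
By Lemma 4.3(3) this contradicts Claim 2. ∎

## 5. Order type of $\le_h$

### 5.1. Bounding the rank

**Theorem 5.1.** *For fixed $n$, one can compute from $A\in\mathbb T_n$, in polynomial time, a type $A^\flat\in\mathbb T_n$ with $A\sim_hA^\flat$ and $\operatorname{rk}A^\flat\le r_n$.*

*Proof.* Write $\mu=\mu_n$, and suppose $\operatorname{rk}A>r_n=2\mu+1$. Choose a node $Z$ of depth $2\mu+2$. After reordering components along the path to $Z$, we have
$$A=F_0F_1\dots F_\mu[Z].$$

*Choosing the frames.* Call an index $i\in\{1,\dots,\mu\}$ *new* if $\Theta_{F_1\dots F_{i-1}}$ does not cover $\Theta_{F_i}$. A new index contributes a colour, or a logical equivalence class of an unmarked type, that no earlier index in $\{1,\dots,\mu\}$ contributed. So there are at most $n^2+\delta_n$ new indices.

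Split $\{1,\dots,\mu\}$ into $n^2+\delta_n+1$ intervals of length $2n^2+1$. One interval has no new index. It contains indices $i<j<k$ whose frames have the same colour. Moreover $\Theta_{F_1\dots F_{i-1}}$ covers $\Theta_{F_i\dots F_{k-1}}$.

*One step.* Apply Proposition 4.5 with
$$F=F_i,\quad\mathbf G=F_{i+1}\dots F_{j-1},\quad F'=F_j,\quad\mathbf H=F_{j+1}\dots F_{k-1},\quad S=F_k\dots F_\mu[Z].$$
By covering, $P\preceq_\Theta P^\circ$ and $P^\circ\preceq_\Theta P$ hold for $\Theta=\Theta_{F_1\dots F_{i-1}}$.

Now apply Lemma 4.4 to $F_{i-1},\dots,F_1$ in turn. This gives closed terms in both directions between $F_1\dots F_{i-1}[P]$ and $F_1\dots F_{i-1}[P^\circ]$, each injective on open terms. For such a term $R$, the term $F_0(R)$ is a Böhm term, and it is injective by Lemma 4.3(1). Therefore
$$A\sim_hA^\circ\triangleq F_0F_1\dots F_{i-1}[P^\circ].$$

*Termination.* Define the *weight* of a type as the sum of $\max(0,\operatorname{depth}-r_n)$ over its nodes. In passing from $A$ to $A^\circ$, the subtree $Y$ moves from depth $2j+1$ to depth $2i+1$. It contains the node $Z$, which had depth $r_n+1$. Two nodes are added, at depths $2j+1$ and $2j+2\le2\mu$, and these have weight zero. All other nodes keep their depth.

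So the weight strictly decreases. If $A$ has $N$ nodes, then after at most $N^2$ steps we reach a type $A^\flat$ of rank at most $r_n$. Each step adds two nodes. Each takes polynomial time, since logical equivalence classes are computed from a fixed finite table. ∎

### 5.2. Types of bounded rank

**Lemma 5.2.** *If $A\sqsubseteq B$, then there is a Böhm term from $A$ to $B$ that is injective on open terms.*

*Proof.* Use induction on the rank of $A$. Write $A=[\Gamma]p$ and $B=[\Delta]p$. There is an injection $a\mapsto a'$ from $\Gamma$ to $\Delta$ such that the type $[A_1,\dots,A_k]t$ of $a$ is $\sqsubseteq$ the type $[B_1,\dots,B_l]t$ of $a'$.

Fix $a$, and let $\varphi$ witness this last relation. By induction there are closed terms $R_i:A_i\to B_{\varphi(i)}$ that are injective on open terms. Put
$$\varrho_a=\lambda x_1\dots x_k.\;a'K_1\dots K_l,\qquad K_{\varphi(i)}=R_ix_i .$$
For $j$ outside the image of $\varphi$, the type $B_j$ is logically equivalent to some $A_i$, and we take any $K_j\in\Lambda^{x_i}(B_j)$.

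Lemma 2.2 applies with $\sigma=\varrho$. Hence $\lambda m\Delta.\,m\vec\varrho$ is injective on open terms. ∎

**Lemma 5.3.** *$(\mathbb T_n^r,\sqsubseteq)$ is a wqo with maximal order type less than $\omega_{2r+1}$.*

*Proof.* The set $\mathbb T_n^0$ is finite. For the induction step, send $A\in\mathbb T_n^{r+1}$ to the triple consisting of its target, the set of logical equivalence classes of its components, and the list of its components. The first two entries take finitely many values. So this is a reflecting map into a finite disjoint sum of copies of $(\mathbb T_n^r)^*$.

By induction and (W3), each copy is a wqo of maximal order type less than $\omega^{\omega^{\omega_{2r+1}}}=\omega_{2r+3}$. This ordinal is closed under natural sums, so (W2) and (W1) finish the proof. ∎

## 6. The classes of $\le_{h^+}$ over two atoms

Once the rank is bounded, infinitely many classes can only come from repeated components. We show that over two atoms a third copy of a component is always redundant.

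Throughout this section, $X$ is a node of $A\in\mathbb T_2$ whose first three components are the same type $B$. Let $A^-=[\Gamma^-]p$ be the result of deleting one of them. For a node $Z$ of $A$, let $Z^-$ be its type after the deletion. We put $Z^-=Z$ unless $Z$ is $X$ or an ancestor of $X$.

### 6.1. Translations

In a closed inhabitant of $A$, each variable and each argument has an *address*, which is a node of $A$. The whole term has the root as its address. The $i$-th variable bound by a term with address $Z$ has the $i$-th child of $Z$ as its address. So does the $i$-th argument of a variable with address $Z$. Thus variables have addresses of odd depth.

Assume for now that $X$ has odd depth. A *template* for a node $Z=[Z_1,\dots,Z_k]t$ of odd depth is a term
$$W_Z\in\Lambda^{\Gamma^-}\bigl(Z^-\to[Z_1^-,\dots,Z_k^-]t\bigr).$$
For $Z\ne X$ the identity is a template. A choice of templates defines a translation
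$$(\lambda\vec x.\;y\,M_1\dots M_k)^*=\lambda\vec x^{\,-}.\;W_Z\;y^-M_1^*\dots M_k^* .$$
Here $Z$ is the address of $y$, and $y^-$ is a corresponding variable of type $Z^-$. At the root, $\vec x^{\,-}$ is $\Gamma^-$ and binds the free variables of the templates.

**Lemma 6.1.** *On closed terms of type $A$, the translation $M\mapsto M^*$ is given by a Böhm term.*

*Proof.* For a node $Z$ with children $Z_1,\dots,Z_k$, define recursively
$$\begin{aligned}
\Phi_Z&=\lambda m\,x_1\dots x_k.\;m(\Psi_{Z_1}x_1)\dots(\Psi_{Z_k}x_k)&&:Z\to Z^-&&\text{(even depth)},\\
\Psi_Z&=\lambda x\,u_1\dots u_k.\;W_Z\,x\,(\Phi_{Z_1}u_1)\dots(\Phi_{Z_k}u_k)&&:Z^-\to Z&&\text{(odd depth)}.
\end{aligned}$$
At the root take $x_1,\dots,x_k$ to be $\Gamma^-$, binding the free variables of the templates. Then $\Phi_A$ is a Böhm term.

Let $\psi$ replace each free variable $y$ with address $Z$ by $\Psi_Zy^-$. We have
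$$(yM_1\dots M_k)[\psi]=W_Z\,y^-\,\bigl(\Phi_{Z_1}(M_1[\psi])\bigr)\dots\bigl(\Phi_{Z_k}(M_k[\psi])\bigr).$$
Applying $\Phi_{Z_i}$ extends $\psi$ to the variables bound at the front of $M_i$. By induction, $\Phi_{Z_i}(M_i[\psi])=M_i^*$. At the root this gives $\Phi_AM=M^*$. ∎

### 6.2. Removing a third copy

**Lemma 6.2.** *$A\sim_{h^+}A^-$, whatever the depth of $X$.*

*Proof.* We have $A^-\sqsubseteq A$, so $A^-\le_hA$ by Lemma 5.2. We prove $A\le_{h^+}A^-$.

*Even depth.* After reordering components above $X$, write $A=\mathbf F[X]$. Consider the Böhm terms
$$\mathbf F(\lambda mxx'.\,mxxx')\qquad\text{and}\qquad\mathbf F(\lambda mxx'.\,mxx'x').$$
At each abstraction with address $X$, they rename the first three variables to $x,x,x'$ and to $x,x',x'$ respectively. Apart from adjusting types, they change nothing else. Both images retain the shape of the term and the place at which each variable is bound. Together they determine which of the three variables stood at each occurrence. So the two Böhm terms are jointly injective.

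*Odd depth.* Write $X=[B,B,B,\vec E]t$ and $B=[\Delta]s$. A *turn* is a subterm $y\vec N$ of type $s$ in which some argument $N_i$ has target $t$. We distinguish two cases.

*Case 1: $s\ne t$, and no closed inhabitant of $A$ contains a turn.* There are only two atoms, so all heads within a subterm of type $s$ have target $s$. In particular, the first three arguments of a variable with address $X$ contain no variable with address $X$.

Use identity templates at all nodes other than $X$. At $X$ use, in turn,
$$\lambda xu_1u_2u_3.\;xu_2u_3\qquad\text{and}\qquad\lambda xu_1u_2u_3.\;xu_1u_3 .$$
We recover a term from its two translations by recursion. Its head is visible in both. If the head has address $X$, then its first two arguments are translated by identity templates only, and each appears in one of the images. Every other argument appears in both images, and is recovered recursively. By Lemma 6.1 we obtain two jointly injective Böhm terms.

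*Case 2: $s=t$, or some closed inhabitant of $A$ contains a turn.* We first find lnfs $J[\;]:t$ and $I[\;]:s$, each with one hole of type $t$, with the following properties. The free variables of $J$ lie in $\Gamma^-$. Each free variable of $I$ lies in $\Gamma^-$ or is bound above the hole of $J$.

If $s=t$, take both to be the bare hole. Otherwise fix a turn in a closed inhabitant of $A$. At each occurrence of a variable with address $X$, delete one of the first three arguments, choosing one that does not contain this turn. The result is a closed inhabitant $\lambda\Gamma^-.U$ of $A^-$ that still contains a turn. In this turn, replace the body of an argument with target $t$ by a hole. The type of $U$ is either $s$ or $t$.

- If $U:s$, let $J$ be the bare hole and let $I$ be $U$ with its hole.
- If $U:t$, let $J$ be $U$ with its hole and let $I$ be the turn with its hole.

Now choose the following templates, where $J$ may bind free variables of $I$:
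$$\begin{aligned}
W_X&=\lambda x\,u_1u_2u_3\,\vec e.\;J\bigl[\,x\,(\lambda\Delta.\,I[\,x\,u_1u_2\,\vec e\,])\,u_3\,\vec e\,\bigr],\\
W_Z&=\lambda x\,\vec u.\;J[\,x\vec u\,]&&\text{if $Z\ne X$ has target $t$},\\
W_Z&=\lambda x\,\vec u.\;x\vec u&&\text{otherwise.}
\end{aligned}$$
The translation of every subterm of type $t$ begins with the same fixed prefix $J$. To decode a term of base type, remove this prefix if the type is $t$. The head is then $y^-$, where $y$ is the original head. This tells us which template was used. That template displays the translation of every argument at a known position, so we may continue recursively.

Hence $M\mapsto M^*$ is injective, and $A\le_hA^-$ by Lemma 6.1. ∎

**Theorem 6.3.** *The relation $\le_{h^+}$ has finitely many classes on $\mathbb T_2$.*

*Proof.* Given $A$, start from $A^\flat$ and apply Lemma 6.2 as long as some node has three equal components. Each application decreases the size and does not increase the rank. We end with a $\sim_{h^+}$-equivalent type of rank at most $r_2$ in which no node has three equal components. By induction on the rank, there are only finitely many such types. ∎

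## 7. Conclusion

The well-ordering in Statman's theorem is the one-atom case of a well-quasi-ordering that exists over every finite set of atoms. Bounded rank and finite syntactic descriptions persist for all $n$. Linearity is lost at two atoms, and finiteness of the $\le_{h^+}$-hierarchy is lost at three.

### 7.1. Contributions

The closest earlier work is [St], [De] and [W+], all of which concern one atom. Lemmas 2.2 and 3.2 adapt their methods. The two halves of Proposition 4.5 are modelled on the reductions from $A$ to $[[A]]$ and from $[[[A]]]$ to $[3,A]$ in [W+, §4.2], written in the notation of that paper. The new ingredients are the extraction of bridges from the input, readability, and the resulting bound on the rank, together with the constructions of Sections 3 and 6.

Regnier and Urzyczyn [RU] study retractions between types over many atoms. They observe that the usual retraction between $A$ and $(A\to p)\to p$ requires $A$ to have target $p$. A retract never has greater rank than the ambient type [RU, Proposition 4.5], so Theorem 5.1 has no counterpart for retractions.

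Longley [Lo] found a well-ordering of type $\varepsilon_0$ for a different relation: definable retraction between types with products over one base type of natural numbers. His result also relates types to Cantor normal forms. Reflecting maps from ordinal notations into hereditarily finite sets, a device related to Section 3.4, appear in Freund [Fr].

### 7.2. Outlook

For $n=1$ the explicit list in [W+] is sharper than our bounds. We do not give such a list for $n\ge2$, nor the exact values of $o_n$.

The finite descriptions in Theorem 1.3(3), and the finite table in part 4, are obtained non-effectively. In particular, we have not shown that $\le_h$ or $\le_{\beta\eta}$ is decidable on $\mathbb T_n$, for $n\ge2$, when both types are part of the input. An algorithm computing the patterns of part 3 from $B$ would settle this.
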